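\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newcommand\Z{\mathbb Z}
\newcommand\Ex{\mathsf E}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\uno{\mathbf 1}
\newcommand\Cone{\mathcal C}
\newcommand\Mbd{\mathcal M}
\newcommand\Rcp{\boldsymbol\Delta_{\mathrm{ratio}}}
\newcommand\Mcp{\boldsymbol\Delta_{\mathrm{Mart}}}
\newcommand\Bcp{\boldsymbol\Delta_{\mathrm{Bow}}}
\newcommand\AND{\quad\text{and}\quad}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
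\newtheorem{que}[equation]{Questions.}

\begin{document}
\title{Ratio limits and Martin boundary beyond hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J50; 60G50; 20F67}

\begin{abstract}
We show that a symmetric aperiodic random walk on any countable group satisfies a
ratio limit theorem as soon as its Green function has infinite derivative at $1/\rho$,
where $\rho$ is the spectral radius. We then compare the ratio limit and
$\rho$-Martin compactifications of finitely supported symmetric walks on relatively
hyperbolic groups. They always coincide when the parabolic subgroups are virtually
abelian. For arbitrary parabolic subgroups and spectrally non-degenerate walks, the two
kernels agree at all minimal boundary points. An example with a $2$-step nilpotent
parabolic subgroup shows that the compactifications can nevertheless differ. This
answers questions of Woess and Dor-On.
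\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a countably infinite group with identity $e$, and let $\mu$ be a
\emph{symmetric} probability measure on $\Gamma$. It drives the random walk whose
transition matrix $P$ has the entries $p(x,y)=\mu(x^{-1}y)$. Throughout the paper the
walk is \emph{irreducible and aperiodic,} so that for all $x,y$, the $n$-step
probabilities $p^{(n)}(x,y)$ are positive for large $n$. Its \emph{spectral radius} is
$\rho=\limsup p^{(n)}(e,e)^{1/n}$. We say that the \emph{ratio limit theorem} holds if
\begin{equation}\label{eq:rl}
h(x,y)=\lim_{n\to\infty}\frac{p^{(n)}(x,y)}{p^{(n)}(e,e)}
\end{equation}
exists for all $x,y\in\Gamma$. In this case we put $H(x,y)=h(x,y)/h(e,y)$.

\begin{dfn}[(\cite{Dor}, \cite{W}).]
The \emph{ratio limit compactification} $\Rcp(\Gamma)$ is the smallest compactification
of the discrete set $\Gamma$ on which every function $H(x,\cdot)$ has a continuous
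extension.
\end{dfn}

With the Martin kernel $K$ at the spectral radius in place of $H$, one obtains the
$\rho$-Martin compactification. The two are said to coincide \emph{analytically} if they
are the same compactification and $H=K$ on the boundary. Our starting point is the
following result of {\sc Woess}.

\begin{thm}[{(\cite[Thm.~4.5]{W}).}]\label{thm:woess}
If $\Gamma$ is a non-elementary hyperbolic group and $\mu$ has finite support, then the
ratio limit and $\rho$-Martin compactifications coincide analytically.
\end{thm}

Its proof rests on the local limit theorem and the Green function estimates of
{\sc Gou\"ezel}~\cite{Gou}. In \cite[\S 7]{W}, Woess expresses the expectation that the
statement extends to spectrally non-degenerate walks on relatively hyperbolic groups,
for which {\sc Dussaule}~\cite{Dus} proved a local limit theorem. He also asks when $H$
can be computed from the first derivative of the Green function, and points to the lack of
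methods that give \eqref{eq:rl} on non-amenable groups without a local limit theorem. (For
amenable groups, $h\equiv1$ by {\sc Avez}~\cite{Av}.) {\sc Dor-On}
\cite[Question~3.8]{Dor} asks whether, for finitely supported walks satisfying
\eqref{eq:rl}, the $\rho$-Martin compactification always maps onto the reduced version of
$\Rcp(\Gamma)$.

The closest later work is by {\sc Dor-On, Dussaule and Gekhtman}~\cite{DDG}. For
spectrally non-degenerate walks on relatively hyperbolic groups, they show that $H/K\to1$
at conical limit points. They deduce that the closure of the minimal Martin boundary embeds
in the ratio limit boundary, as its smallest closed invariant subset. This does not
determine the behaviour of $H(x,y)$ when $y$ tends to a parabolic point, and so does not
identify $\Rcp(\Gamma)$.

\smallskip
We prove three results.

\smallskip\noindent
(1) On \emph{every} countable group, and with no moment condition, the ratio limit theorem
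holds whenever $\sum_n n\,\rho^{-n}p^{(n)}(e,e)=\infty$. This condition is necessary and
sufficient for the formula in \cite[Question~7.1(a)]{W}. See Theorem~\ref{thm:ratio}.

\smallskip\noindent
(2) Theorem~\ref{thm:woess} holds for all non-elementary groups that are hyperbolic
relative to virtually abelian subgroups, with \emph{no spectral hypothesis}. This includes
all non-elementary, finitely generated, geometrically finite Kleinian groups. For arbitrary
parabolic subgroups and spectrally non-degenerate walks, $H(x,y)\to K(x,\xi)$ as $y$ tends
to any \emph{minimal} Martin boundary point $\xi$. See Theorem~\ref{thm:main}.

\smallskip\noindent
(3) In (2), ``abelian'' cannot be replaced by ``$2$-step nilpotent'', and ``minimal'' cannot be
omitted. Thus the expectation of Woess is false in general, and the answer to Dor-On's
question is negative. See Theorem~\ref{thm:counter}.

\smallskip
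Notation is set up in \S\ref{sec:prelim}. In \S\ref{sec:pairs} we study intersections of
two coupled paths, which gives (1) and an estimate that is used in both later sections.
Relatively hyperbolic groups are treated in \S\ref{sec:relhyp}, and the example is
constructed in \S\ref{sec:example}. In \S\ref{sec:final} we say what remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{A. Green kernels}
\\[5pt]
Put $r=1/\rho$ and $w_n(x,y)=r^np^{(n)}(x,y)$. For $0<z\le r$ and $k\ge1$, let
$$
G^{(k)}(x,y|z)=\sum_{n=0}^\infty\binom{n+k-1}{k-1}\,p^{(n)}(x,y)\,z^n .
$$
Then $G=G^{(1)}$ is the Green function, $G^{(k)}$ is its $k$-th matrix power, and
$G^{(2)}=\frac{d}{dz}(zG)$. \emph{When $z$ is not displayed, it is equal to $r$.} The
operator $P$ is self-adjoint on $\ell^2(\Gamma)$, with norm $\rho$. For $z<r$ the operator
$G^{(k)}=(I-zP)^{-k}$ is positive definite, whence
\begin{equation}\label{eq:pd}
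G^{(k)}(x,y|z)\le G^{(k)}(e,e|z).
\end{equation}
By monotone convergence this persists at $z=r$. We write
$$
\eta(z)=G^{(2)}(e,e|z)=\sum_{v\in\Gamma}G(e,v|z)^2,
$$
and call the walk \emph{divergent} if $\eta(r)=\infty$. Equivalently,
$\sum_n n\,\rho^{-n}p^{(n)}(e,e)=\infty$.

For the rest of this sub-section and in the next one, suppose that $\mu$ has finite
support and that $G(e,e)<\infty$. The latter holds when $\Gamma$ is non-amenable
\cite[Thm.~7.8]{Wbook}. Let $d$ be a word metric, and $|x|=d(e,x)$. The first passage
generating function is $F(x,v|z)=G(x,v|z)/G(e,e|z)$. If $f\ge0$ and $zPf\le f$, then
$f(x)\ge F(x,v|z)f(v)$, so that
\begin{equation}\label{eq:super}
G(x,v|z)\,f(v)\le G(e,e)\,f(x).
\end{equation}
This applies to $f=G^{(k)}(\cdot,y|z)$ and, with $z=r$, to positive
\emph{$\rho$-harmonic} functions, i.e., positive solutions of $Pf=\rho f$. There is $c>0$ with
$F(x,v|z)\ge c^{\,d(x,v)}$ for $z\in[1,r]$. Hence moving the argument of $f$ by a bounded
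distance changes $f$ by a bounded factor (\emph{Harnack's inequality}).

\medskip
\noindent\textbf{B. The Martin compactification}
\\[5pt]
The $\rho$-Martin compactification $\Mcp(\Gamma)$ is the smallest one on which the
functions $K(x,\cdot)=G(x,\cdot)/G(e,\cdot)$ extend continuously. Let $\Mbd$ be its
boundary. A point $\xi\in\Mbd$ is \emph{minimal} if every positive $\rho$-harmonic function
dominated by a multiple of $K(\cdot,\xi)$ is itself a multiple of $K(\cdot,\xi)$. Every
positive $\rho$-harmonic $u$ with $u(e)=1$ equals $\int K(\cdot,\xi)\,d\nu^u(\xi)$ for a
unique probability measure $\nu^u$ on the minimal points. The \emph{$u$-process} is the
Markov chain started at $e$ with transition probabilities $w_1(x,y)u(y)/u(x)$. It converges
almost surely in $\Mcp(\Gamma)$, and its limit has law $\nu^u$. See \cite[\S24]{Wbook}.

A compactification is \emph{bigger} than another one if the identity of $\Gamma$ extends to a
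continuous map from the first onto the second. Analytic coincidence of $\Rcp(\Gamma)$ and
$\Mcp(\Gamma)$ amounts to
$$
\lim_{y\to\xi}H(x,y)=K(x,\xi)\quad\text{for all }x\in\Gamma,\ \xi\in\Mbd .
$$
Following the idea of \cite[\S4]{W}, we shall compare the kernels by means of
\begin{equation}\label{eq:Phi}
\Phi(x,y)=\frac{h(x,y)}{G(x,y)}\,,\quad\text{so that}\quad
\frac{H(x,y)}{K(x,y)}=\frac{\Phi(x,y)}{\Phi(e,y)}\,.
\end{equation}

\medskip
\noindent\textbf{C. Two-sided harmonic kernels}
\\[5pt]
We return to general $\mu$. Let $\Cone$ be the cone of all \emph{bounded} kernels
$h:\Gamma^2\to[0,\infty)$ which satisfy $h(gx,gy)=h(x,y)$ for all $g,x,y$, and
$Ph=hP=\rho h$. By irreducibility, a non-zero element of $\Cone$ is strictly positive. The
link between ratio limits and such two-sided equations is classical; see
{\sc Gerl}~\cite{Ge}. In the symmetric case it has a short proof.

\begin{lem}\label{lem:acc}
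The kernels $p^{(n)}(x,y)/p^{(n)}(e,e)$ are bounded by $1+o(1)$, uniformly in $x,y$. Each of
their pointwise accumulation points belongs to $\Cone$.
\end{lem}

\begin{proof}
Choose an odd $k$ with $c=p^{(k)}(e,e)>0$. The symmetric matrix $P^k-cI$ has non-negative
entries, so its norm is the top of its spectrum, namely $\rho^k-c$. Hence $-\rho$ is not in
the spectrum of $P$. Let $\sigma$ be the spectral measure of $P$ at $\delta_e$. Then
$p^{(n)}(e,e)=\int t^n\,d\sigma$, and $\rho$ lies in the support of $\sigma$. Therefore
$p^{(n+1)}(e,e)/p^{(n)}(e,e)\to\rho$, and by the Cauchy--Schwarz inequality
$p^{(n)}(x,y)\le\int|t|^n\,d\sigma\sim p^{(n)}(e,e)$. Dominated convergence in
$P^{n+1}=PP^n=P^nP$ gives the last statement.
\end{proof}

\section{Pairs of paths and a ratio limit theorem}\label{sec:pairs}

Let $h\in\Cone$ with $h(e,e)=1$, and let $x,y\in\Gamma$. There is a probability measure
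$\Prob^h_{x,y}$ on pairs of infinite paths $(X_m)$, $(Y_n)$ which gives to the initial
pieces $x=x_0,\dots,x_m$ and $y=y_0,\dots,y_n$ the probability
\begin{equation}\label{eq:pairs}
\prod_{i=1}^m w_1(x_{i-1},x_i)\;\prod_{j=1}^n w_1(y_{j-1},y_j)\;\frac{h(x_m,y_n)}{h(x,y)}\,.
\end{equation}
Indeed, these numbers are consistent because $Ph=hP=\rho h$. The useful feature is that
$h(x_m,y_n)=1$ whenever $x_m=y_n$, whatever $h$ is. We shall estimate the number of
intersections by the second moment method, as is done for independent Markov chains by
{\sc Lyons, Peres and Schramm}~\cite{LPS}.

\medskip
\noindent\textbf{A. Divergent random walks}

\begin{thm}\label{thm:ratio}
Let $\mu$ be a symmetric, irreducible and aperiodic probability measure on a countably
infinite group. If the walk is divergent, then $\Cone$ contains exactly one kernel $h$ with
$h(e,e)=1$. The ratio limit theorem holds with this limit, and
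\begin{equation}\label{eq:formula}
h(x,y)=\lim_{z\to r-}\frac{G^{(2)}(x,y|z)}{\eta(z)}\,,\qquad
H(x,y)=\lim_{z\to r-}\frac{G^{(2)}(x,y|z)}{G^{(2)}(e,y|z)}\,.
\end{equation}
If the walk is not divergent and \eqref{eq:rl} holds, then the formula for $H$ fails.
\end{thm}

For instance, a lower bound $p^{(n)}(e,e)\ge c\,\rho^n n^{-2}$ is enough for the ratio limit
theorem. The last assertion is the easy one; compare with the necessary conditions in
\cite{DDG}.

\begin{proof}
If $\eta(r)<\infty$, the second limit in \eqref{eq:formula} is
$G^{(2)}(x,y)/G^{(2)}(e,y)$. This is not $\rho$-harmonic in $x$, since
$rPG^{(2)}=G^{(2)}-G$, while $H(\cdot,y)$ is $\rho$-harmonic by Lemma~\ref{lem:acc}.

Now let $\eta(r)=\infty$. By \eqref{eq:pd} we have $G^{(2)}(x,y|z)/\eta(z)\le1$ and
$G(x,y|z)/\eta(z)\le\eta(z)^{-1/2}\to0$. Since $zPG^{(2)}=zG^{(2)}P=G^{(2)}-G$, every
accumulation point of $G^{(2)}(\cdot,\cdot|z)/\eta(z)$, as $z\to r-$, lies in $\Cone$. Fix
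one of them, and call it $h_0$. In view of Lemma~\ref{lem:acc}, the theorem follows once we
show that every $h\in\Cone$ with $h(e,e)=1$ is equal to $h_0$. For a non-negative kernel
$f$, write
$$
[f]_k=\sum_{a,b}w_k(e,a)\,w_k(e,b)\,f(a,b).
$$

\noindent\underline{Claim.} For every non-zero $h\in\Cone$, one has
$\sup_k\,[h_0^2/h]_k<\infty$.

\smallskip\noindent
\emph{Proof of the Claim.} We may assume that $h(e,e)=1$. Let $B=\sup h\ge1$. For $z<r$ put
$\beta=z/r$, and consider under $\Prob^h_{e,e}$ the random variable
$$
V=\sum_{m,n\ge0}\beta^{m+n}\,\uno_{[X_m=Y_n]}\,.
$$
Up to a factor $2$, its second moment is bounded by the sum of the terms
$\beta^{m+n+m'+n'}\,\Prob[X_m=Y_n=a,\;X_{m'}=Y_{n'}=b]$ with $m\le m'$. If $n\le n'$, both
paths visit $a$ and then $b$. Bounding the power of $\beta$ by $\beta^{m'+n'}$, we see from
\eqref{eq:pairs} that these terms add up to at most
$$
\sum_{a,b}G(e,a|z)^2\,G(a,b|z)^2=\eta(z)^2 .
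$$
If $n'\le n$, the second path visits $b$ and then $a$. We bound the power by
$\beta^{m'+n}$, and get at most
$$
\sum_{a,b}G(e,a|z)\,G(e,b|z)\,G(a,b|z)^2\,h(b,a)\le B\,\eta(z)^2,
$$
where we used $2G(e,a|z)G(e,b|z)\le G(e,a|z)^2+G(e,b|z)^2$. Thus
$\Ex(V^2)\le4B\,\eta(z)^2$. On the other hand, the terms of $V$ with $m,n\ge k$ give
$$
\Ex\bigl(V\mid X_k=a,\,Y_k=b\bigr)\ge\beta^{2k}\,G^{(2)}(a,b|z)/h(a,b).
$$
The conditioning event has probability $w_k(e,a)w_k(e,b)h(a,b)$. By Jensen's inequality,
$$
\beta^{4k}\,\bigl[G^{(2)}(\cdot,\cdot|z)^2/h\bigr]_k\le4B\,\eta(z)^2 .
$$
Divide by $\eta(z)^2$, and let $z\to r$ along the sequence defining $h_0$. Fatou's lemma
yields $[h_0^2/h]_k\le4B$, which proves the Claim.

\smallskip
Suppose that $h\in\Cone$, $h(e,e)=1$ and $f=h-h_0\ne0$. The positive and negative parts of $f$
satisfy $rPf_\pm\ge f_\pm$ and $rf_\pm P\ge f_\pm$, and they are dominated by $h+h_0$. Hence
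$r^{m+n}P^mf_\pm P^n$ increases in both $m$ and $n$ to a limit $h_\pm\in\Cone$, and
$h_+-h_-=f$. At least one of $h_+,h_-$ is non-zero, hence strictly positive. As
$h_+(e,e)=h_-(e,e)$, both are. Let $\underline h=\min\{h_+,h_-\}=h_+-f_+$. Then
$[\underline h]_k=h_+(e,e)-[f_+]_k\to0$. The Cauchy--Schwarz inequality and the Claim give
$$
1=[h_0]_k^2\le[\underline h]_k\,\bigl([h_0^2/h_+]_k+[h_0^2/h_-]_k\bigr)\to0,
$$
a contradiction.
\end{proof}

\medskip
\noindent\textbf{B. The Green kernel is negligible at infinity}
\\[5pt]
The next statement needs neither divergence nor any geometry.

\begin{pro}\label{pro:infty}
Suppose that $\mu$ has finite support and $G(e,e)<\infty$. Then every $h\in\Cone$ with
$h(e,e)=1$ satisfies $h(e,y)/G(e,y)\to\infty$ as $|y|\to\infty$.
\end{pro}

\begin{proof}
Since $p^{(n)}(e,v)\le p^{(2\lfloor n/2\rfloor)}(e,e)$, dominated convergence shows that
$G(e,v)\to0$ as $|v|\to\infty$. Let $B=\sup h$ and
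$$
\varepsilon_j=\sum_{n\ge j}w_n(e,e)+B\,\inf_{R\ge0}\Bigl(\,\sup_{|v|>R}G(e,v)
+G(e,e)\sum_{|v|\le R}w_j(e,v)\Bigr).
$$
Then $\varepsilon_j\to0$. Fix $k$, take $y$ so far away that $p^{(n)}(e,y)=0$ for $n<k$, and
put $\gamma=G(e,y)/h(e,y)$. Under $\Prob^h_{e,y}$, let $V_m=\sum_n\uno_{[X_m=Y_n]}$. For
$m<k$,
$$
\Ex(V_m)=\frac1{h(e,y)}\sum_a w_m(e,a)\,G(a,y)=\gamma .
$$
Distinguishing as before between the two orders in which $(Y_n)$ can visit $a=X_m$ and
$b=X_{m+j}$, we get
$$
\Ex(V_mV_{m+j})\le\frac1{h(e,y)}\sum_{a,b}w_m(e,a)\,w_j(a,b)\,G(a,b)\,
\bigl(G(a,y)+B\,G(b,y)\bigr).
$$
The part with $G(a,y)$ is $\gamma\sum_{n\ge j}w_n(e,e)$. In the other part, the pairs with
$d(a,b)>R$ contribute at most $\gamma B\sup_{|v|>R}G(e,v)$. For the pairs with
$d(a,b)\le R$, use $G(a,b)G(b,y)\le G(e,e)G(a,y)$, which is \eqref{eq:super}. Altogether,
$\Ex(V_mV_{m+j})\le\gamma\,\varepsilon_j$. Consequently
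$$
(k\gamma)^2\le\Ex\bigl((V_0+\dots+V_{k-1})^2\bigr)\le2k\gamma\sum_{j<k}\varepsilon_j\,.
$$
Thus $\limsup_{|y|\to\infty}\gamma\le\frac2k\sum_{j<k}\varepsilon_j$, and we let
$k\to\infty$.
\end{proof}

\section{Relatively hyperbolic groups}\label{sec:relhyp}

In this section, $\mu$ has finite support, and $\Gamma$ is non-elementary and hyperbolic
relative to a finite, possibly empty, family of infinite subgroups; see
{\sc Bowditch}~\cite{Bo}. In particular, $\Gamma$ is non-amenable. Let $\Bcp(\Gamma)$ be
the compactification by the Bowditch boundary, and let $\vartheta$ be a metric inducing its
topology. Each boundary point is either \emph{conical} or \emph{parabolic}. The parabolic
points are the translates of the fixed points of the subgroups in the given family.

For such a subgroup $\Lambda$ and $x,y\in\Lambda$, let $Q(x,y)$ be the total weight of the
paths of positive length from $x$ to $y$ with no intermediate point in $\Lambda$, where a
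step from $v$ to $v'$ has weight $w_1(v,v')$. This \emph{first return kernel} is symmetric
and $\Lambda$-invariant, and $G=\sum_nQ^n$ on $\Lambda\times\Lambda$. Following \cite{DG}, we call
$\Lambda$, as well as its fixed point and the translates of that point, \emph{non-degenerate} if
$\limsup Q^n(e,e)^{1/n}<1$, and \emph{degenerate} otherwise. The walk is
\emph{spectrally non-degenerate} if there are no degenerate points.

\begin{thm}\label{thm:main}
Let $\mu$ be a finitely supported, symmetric, irreducible and aperiodic probability
measure on a non-elementary relatively hyperbolic group $\Gamma$.
\\[4pt]
\emph{(a)} If the parabolic subgroups are virtually abelian, then the ratio limit theorem
holds, and the ratio limit and $\rho$-Martin compactifications coincide analytically.
\\[4pt]
\emph{(b)} If the parabolic subgroups are arbitrary and the walk is spectrally
non-degenerate, then there is $C$ such that for all $x\in\Gamma$ and $\xi\in\Mbd$,
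$$
C^{-1}K(x,\xi)\le\liminf_{y\to\xi}H(x,y)\le\limsup_{y\to\xi}H(x,y)\le C\,K(x,\xi).
$$
If $\xi$ is minimal, then $\lim_{y\to\xi}H(x,y)=K(x,\xi)$. In particular, the two
compactifications coincide analytically if all points of $\Mbd$ are minimal.
\end{thm}

Theorem~\ref{thm:woess} is the case of the empty family. We shall use the following known
results.

\begin{thm}\label{thm:known}
\emph{(i)} For every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$
G(x,y|z)\le C_\varepsilon\,G(x,e|z)\,G(e,y|z)
\quad\text{whenever }\vartheta(x,y)\ge\varepsilon\text{ and }z\in[1,r].
$$
\emph{(ii)} The identity extends to a continuous surjection
$\phi:\Mcp(\Gamma)\to\Bcp(\Gamma)$. The fibre over a conical point is a single point.
\\[3pt]
\emph{(iii)} If the parabolic subgroups are virtually abelian, then all points of $\Mbd$ are
minimal, and the fibre over a degenerate parabolic point is a single point.
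\\[3pt]
\emph{(iv)} If the walk is spectrally non-degenerate, then
$p^{(n)}(x,y)\sim C(x,y)\,\rho^nn^{-3/2}$ with $C(x,y)>0$. In particular, it is divergent.
\\[3pt]
\emph{(v)} If the parabolic subgroups are virtually abelian and the walk is not divergent,
then there is an integer $\ell$ such that $p^{(n)}(x,y)\sim C(x,y)\,\rho^nn^{-\ell/2}$ with
$C(x,y)>0$.
\end{thm}

The Ancona inequality (i) is due to {\sc Dussaule and Gekhtman} \cite[Thm.~1.6]{DG}. They
state it for the Floyd metric. Our form follows because, for a suitable exponential Floyd
function, the identity extends to a continuous, hence uniformly continuous, map from the
Floyd completion to $\Bcp(\Gamma)$; see {\sc Gerasimov}~\cite{Gera}. For (ii), see
\cite{GGPY} and its extension to the spectral radius in \cite{DG}. Statement (iii) is
\cite[Thms.~1.2 and 1.4]{DG}, and (iv) is \cite[Thm.~1.1]{Dus}. Statement (v) is the main
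theorem of {\sc Dussaule, Peign\'e and Tapie}~\cite{DPT}.

\medskip
\noindent\textbf{A. Localisation over the Bowditch boundary}
\\[5pt]
In sub-sections A and B, the parabolic subgroups are arbitrary, and we assume only that
\begin{equation}\label{eq:hyp}
\text{the ratio limit theorem holds, and }G^{(s)}(e,e)=\infty\text{ for some }s.
\end{equation}
By Theorem~\ref{thm:ratio}, every divergent walk satisfies this. We take $s\ge2$ minimal. By
\eqref{eq:pd}, the kernels $G^{(k)}$ with $k<s$ are finite at $z=r$. The elementary Abelian
theorem for power series gives, as already used in \cite{DDG},
\begin{equation}\label{eq:abel}
h(x,y)=\lim_{z\to r-}G^{(s)}(x,y|z)\big/G^{(s)}(e,e|z).
\end{equation}
This leads to a product rule for $h$.

\begin{lem}\label{lem:leibniz}
For every $\varepsilon>0$ there is $C$ such that $\vartheta(x,y)\ge\varepsilon$ implies
$$
h(x,y)\le C\,\bigl(G(x,e)\,h(e,y)+h(x,e)\,G(e,y)\bigr).
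$$
\end{lem}

\begin{proof}
$G^{(s)}(x,y|z)$ is the sum of $\prod_{i=1}^sG(v_{i-1},v_i|z)$ over all chains
$x=v_0,\dots,v_s=y$. In each chain, $\vartheta(v_{i-1},v_i)\ge\varepsilon/s$ for some $i$.
Applying Theorem~\ref{thm:known}(i) to that factor, we obtain
$$
G^{(s)}(x,y|z)\le C_{\varepsilon/s}\sum_{i=1}^sG^{(i)}(x,e|z)\,G^{(s+1-i)}(e,y|z).
$$
The terms with $1<i<s$ stay bounded as $z\to r$. Now use \eqref{eq:abel}.
\end{proof}

\begin{pro}\label{pro:local}
Let $y_k\in\Gamma$ tend to a boundary point $\alpha$ of $\Bcp(\Gamma)$, and suppose that
$H(\cdot,y_k)\to u$ pointwise. Then $\nu^u$ is carried by $\phi^{-1}(\alpha)$.

Consequently, $\Rcp(\Gamma)$ is bigger than $\Bcp(\Gamma)$, and
$\lim_{y\to\xi}H(x,y)=K(x,\xi)$ whenever $\{\xi\}$ is a whole fibre of $\phi$.
\end{pro}

\begin{proof}
The function $u$ is positive and $\rho$-harmonic, with $u(e)=1$. If
$\vartheta(x,\alpha)>\varepsilon$, then for large $k$, Lemma~\ref{lem:leibniz} gives
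$H(x,y_k)\le C\bigl(G(x,e)+h(x,e)/\Phi(e,y_k)\bigr)$. By Proposition~\ref{pro:infty},
$\Phi(e,y_k)\to\infty$. Hence
$$
u(x)\le C\,G(x,e)\quad\text{whenever }\vartheta(x,\alpha)>\varepsilon,
$$
where $C$ depends only on $\varepsilon$. Let $(Z_n)$ be the $u$-process. The expectation of
$G(Z_n,e)/u(Z_n)$ is $\sum_{m\ge n}w_m(e,e)$, which tends to $0$. So
$\liminf G(Z_n,e)/u(Z_n)=0$ almost surely. By the last display, this is impossible if
$(Z_n)$ converges in $\Bcp(\Gamma)$ to a point other than $\alpha$. Its limit in
$\Mcp(\Gamma)$ therefore lies in $\phi^{-1}(\alpha)$.

In particular, $u$ determines $\alpha$, and $u=K(\cdot,\xi)$ if
$\phi^{-1}(\alpha)=\{\xi\}$. The remaining assertions follow by compactness.
\end{proof}

\medskip
\noindent\textbf{B. Non-degenerate parabolic points}
\\[5pt]
Let $\Lambda$ be a non-degenerate member of our family, with fixed point $\alpha$. In each
coset $\Lambda x$, choose an element $\bar x$ of minimal length, and put
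$\pi x=x\bar x^{-1}$. Then $\pi:\Gamma\to\Lambda$ is a $\Lambda$-equivariant nearest point
projection. It has two standard properties, for which see {\sc Sisto}~\cite{Si} and
\cite[\S3]{DGGP}:
\begin{itemize}
\item $y_k\to\alpha$ in $\Bcp(\Gamma)$ if and only if $|\pi y_k|\to\infty$;
\item there is $R\ge1$ such that $d(\pi v,\pi v')\le R$ whenever $p(v,v')>0$.
\end{itemize}
We write $\asymp$ when the ratio of the two sides lies between two positive constants. Unless
indicated, constants do not depend on the points involved or on $z\in[1,r]$.

By the first property, there are $\varepsilon,D>0$ such that $\vartheta(x,y)\ge\varepsilon$
whenever $\pi x=e$ and $|\pi y|\ge D$. Suppose that $d(\pi x,\pi y)\ge D$. By invariance and
symmetry, Theorem~\ref{thm:known}(i) and Lemma~\ref{lem:leibniz} hold for the pair $(x,y)$
with either of the points $v=\pi x$, $v=\pi y$ in place of $e$. Inequality
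\eqref{eq:super}, applied to $G$ and to $h$ in either variable, provides the reverse
inequalities. Thus $G(x,y|z)\asymp G(x,v|z)G(v,y|z)$ and
$\Phi(x,y)\asymp\Phi(x,v)+\Phi(v,y)$. Using this first for $(x,y)$ and then for
$(\pi x,y)$, we find that for $d(\pi x,\pi y)\ge D$,
\begin{align}
G(x,y|z)&\asymp G(x,\pi x|z)\,G(\pi x,\pi y|z)\,G(\pi y,y|z),\label{eq:Gsplit}\\
\Phi(x,y)&\asymp\Phi(x,\pi x)+\Phi(\pi x,\pi y)+\Phi(\pi y,y).\label{eq:Psplit}
\end{align}
Combining \eqref{eq:Gsplit} with Harnack's inequality, we also get
\begin{equation}\label{eq:Gproj}
G(x,q|z)\le C\,G(x,\pi x|z)\,G(\pi x,q|z)\quad\text{for all }x\in\Gamma,\ q\in\Lambda.
\end{equation}

The following estimate is a parabolic counterpart of the one from \cite{Gou} that is used in
the proof of Theorem~\ref{thm:woess}.

\begin{lem}\label{lem:linear}
For $y\in\Lambda$, one has $\Phi(e,y)\asymp1+|y|$.
\end{lem}

\begin{proof}
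Let $G_\Lambda^{(m)}$ be the $m$-th matrix power of the restriction of $G$ to
$\Lambda\times\Lambda$. At $z=r$ it equals $\sum_n\binom{n+m-1}{m-1}Q^n$. Let
$\theta=\limsup Q^n(e,e)^{1/n}<1$. By symmetry and supermultiplicativity,
$Q^n(e,y)^2\le Q^{2n}(e,e)\le\theta^{2n}$. Thus all $G_\Lambda^{(m)}$ are finite at $z=r$.

\smallskip\noindent
\emph{Step 1: $G_\Lambda^{(2)}(e,y)\asymp(1+|y|)\,G(e,y)$.} For any $A>0$,
$$
G_\Lambda^{(2)}(e,y)\le(1+A|y|)\,G(e,y)+\sum_{n>A|y|}(n+1)\,\theta^n .
$$
Since $G(e,y)\ge c^{|y|}$, a large fixed $A$ gives the upper bound.

For the lower bound, let $j$ be an integer with $0\le j\le|y|/R$. Every path from $e$ to $y$
enters the set $\{v:|\pi v|\ge jR\}$, and the first entrance point satisfies
$|\pi v|<(j+1)R$. Let $F_j(v)$ be the total weight of the paths from $e$ which first enter
that set at $v$, stopped there. We have $\sum_vF_j(v)G(v,q)\le G(e,q)$ for every $q$. So
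\eqref{eq:Gproj} gives
$$
G(e,y)=\sum_vF_j(v)\,G(v,y)\le C\sum_{q\in\Lambda\,:\;jR\le|q|<(j+1)R}G(e,q)\,G(q,y).
$$
Summation over $j$ completes the step.

\smallskip\noindent
\emph{Step 2: $h(e,y)\asymp G_\Lambda^{(2)}(e,y)$.} For $z<r$ and $j\ge1$, put
$$
J_j(z)=\sum_{v\,:\,\pi v=e}G(e,v|z)\,G^{(j)}(v,e|z)\le G^{(j+1)}(e,e|z).
$$
Write $G^{(s)}(e,y|z)=\sum_{q\in\Lambda}\sum_{\pi v=q}G(e,v|z)\,G^{(s-1)}(v,y|z)$, and use
\eqref{eq:super} to insert the point $q$ in both factors. This shows that
\begin{equation}\label{eq:low}
G^{(s)}(e,y|z)\ge c\,J_{s-1}(z)\,G_\Lambda^{(2)}(e,y|z).
\end{equation}

For an upper bound, expand $G^{(s)}(e,y|z)$ as a sum over chains $e,v_1,\dots,v_{s-1},y$. Cut
$(v_1,\dots,v_{s-1})$ into blocks, with a cut between $v_i$ and $v_{i+1}$ exactly when
$d(\pi v_i,\pi v_{i+1})\ge D$. Let the blocks have lengths $j_1,\dots,j_m$, and let
$q_1,\dots,q_m$ be the projections of their first points. All projections of the $l$-th block
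are within distance $sD$ of $q_l$. By \eqref{eq:Gsplit} and Harnack's inequality, the factor
across the $l$-th cut satisfies
$$
G(v_i,v_{i+1}|z)\le C\,G(v_i,q_l|z)\,G(q_l,q_{l+1}|z)\,G(q_{l+1},v_{i+1}|z).
$$
In the same way, \eqref{eq:Gproj} lets us insert $q_1$ in the first factor of the chain, and
$q_m$ in the last one. For fixed $q_l$, the sum over the points of the $l$-th block is then
at most $J_{j_l}(z)$. Therefore
$$
G^{(s)}(e,y|z)\le C\sum_{m=1}^{s-1}\ \sum_{j_1+\dots+j_m=s-1}
J_{j_1}(z)\cdots J_{j_m}(z)\;G_\Lambda^{(m+1)}(e,y|z).
$$
If $m\ge2$ then all $j_l\le s-2$, and the corresponding terms stay bounded as $z\to r$. So
\begin{equation}\label{eq:up}
G^{(s)}(e,y|z)\le C\,J_{s-1}(z)\,G_\Lambda^{(2)}(e,y|z)+C(y),
\end{equation}
where $C(y)$ does not depend on $z$. For $y=e$, \eqref{eq:low} and \eqref{eq:up} show that
$J_{s-1}(z)\asymp G^{(s)}(e,e|z)$ for $z$ near $r$. Now divide both inequalities by
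$G^{(s)}(e,e|z)$, and apply \eqref{eq:abel}.
\end{proof}

\begin{pro}\label{pro:parab}
There is $C$ such that for every non-degenerate parabolic point $\alpha$ and all
$x,x'\in\Gamma$,
$$
\limsup_{y\to\alpha}\frac{\Phi(x,y)}{\Phi(x',y)}\le C .
$$
\end{pro}

\begin{proof}
The statement is invariant under translation, and there are finitely many orbits of
parabolic points. So we may take $\alpha$ and $\Lambda$ as above. For fixed $x$ and $y$
close to $\alpha$, \eqref{eq:Psplit} and Lemma~\ref{lem:linear} give
$$
\Phi(x,y)\asymp\Phi(x,\pi x)+d(\pi x,\pi y)+\Phi(\pi y,y),
$$
with constants that do not depend on $x$. As $y\to\alpha$, the right hand side is
asymptotically equivalent to $|\pi y|+\Phi(\pi y,y)$, which does not involve $x$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Thm.~\ref{thm:main}}]
Hypothesis \eqref{eq:hyp} holds in both cases. In case (a) this follows from
Theorem~\ref{thm:ratio} if the walk is divergent, and from Theorem~\ref{thm:known}(v) if it is
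not. In case (b) it follows from Theorem~\ref{thm:known}(iv).

Let $\xi\in\Mbd$. If the fibre of $\phi$ through $\xi$ is a single point, then
$H(x,y)\to K(x,\xi)$ as $y\to\xi$, by Proposition~\ref{pro:local}. Otherwise, by
Theorem~\ref{thm:known}(ii) and (iii), $\phi(\xi)$ is a non-degenerate parabolic point in both
cases. Let $u$ be any accumulation point of $H(\cdot,y)$ as $y\to\xi$. By \eqref{eq:Phi} and
Proposition~\ref{pro:parab},
$$
C^{-1}K(\cdot,\xi)\le u\le C\,K(\cdot,\xi).
$$
The function $u$ is $\rho$-harmonic and $u(e)=1$. So $u=K(\cdot,\xi)$ if $\xi$ is minimal.
This proves (b). It also proves (a), where all points are minimal by
Theorem~\ref{thm:known}(iii).
\end{proof}

\section{A free product where the compactifications differ}\label{sec:example}

Let $\Lambda=\Z^2\times\Z^2\times\Z$, with the multiplication
$$
(u,v,w)\,(u',v',w')=(u+u',\;v+v',\;w+w'+u_1u_2'+16\,v_1v_2').
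$$
This $2$-step nilpotent group has finite index in the discrete Heisenberg group of dimension
$5$. It is generated by the unit vectors $a_1,a_2$ of the first factor and $b_1,b_2$ of the
second one. Put $c=(0,0,1)$. The free product $\Lambda*\Z$ is hyperbolic relative to
$\Lambda$.

\begin{thm}\label{thm:counter}
On $\Gamma=\Lambda*\Z$ there is a finitely supported, symmetric, irreducible, aperiodic and
spectrally non-degenerate probability measure for which $H(a_1,\cdot)$ has no continuous
extension to $\Mcp(\Gamma)$.

In particular, $\Mcp(\Gamma)$ is not bigger than $\Rcp(\Gamma)$, and the two
compactifications do not coincide, even as topological compactifications.
\end{thm}

The functions $H(x,\cdot)$ are also continuous on the reduced ratio limit compactification of
\cite{Dor}. So the theorem gives a negative answer to \cite[Question~3.8]{Dor}.

The idea is that $\Phi(x,y)$ measures the mean duration of a path from $x$ to $y$. A central
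element of $\Lambda$ can be reached by a loop in either of the two planes. We make the two
routes about equally likely, while their durations are very different.

\medskip
\noindent\textbf{A. Two routes to the centre}
\\[5pt]
Fix $\varepsilon=64^{-37}$. On $\Lambda$, consider the measure
$$
\nu_1=\sum_{i=1}^2\bigl(\delta_{a_i}+\delta_{a_i^{-1}}\bigr)
+\varepsilon^2\sum_{i=1}^2\bigl(\delta_{b_i}+\delta_{b_i^{-1}}\bigr).
$$
Its total mass is less than $8$. Let
$$
g_1(x,y|\zeta)=\sum_{n\ge0}\zeta^n\,\nu_1^{*n}(x^{-1}y),\qquad
g_1^{(2)}=\frac{d}{d\zeta}(\zeta g_1)\AND\Psi=g_1^{(2)}/g_1\,.
$$

\begin{pro}\label{pro:routes}
For almost every $\zeta\in[\varepsilon,2\varepsilon]$, there is a sequence $y_k\to\infty$ in
$\Lambda$ with
$$
\liminf_{k\to\infty}\frac{\Psi(a_1,y_k|\zeta)}{\Psi(e,y_k|\zeta)}>1 .
$$
\end{pro}

\begin{proof}
Consider a word $\omega$ with $m$ letters $a_i^{\pm1}$ and $n$ letters $b_i^{\pm1}$. Its
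\emph{duration} is $T=m+n$, and its \emph{cost} is $\kappa=m+3n$. Its weight
$\zeta^T\varepsilon^{2n}$ lies between $\varepsilon^\kappa$ and $(2\varepsilon)^\kappa$.

Let $L$ be a large multiple of $4$, and $j\in\{0,\dots,L\}$. On the set of words with
$a_1^j\,\omega=c^{L^2}$ in $\Lambda$, take the probability distribution proportional to the
weights. Let $\tau_j(\zeta)$ be the mean of $T$. Then
\begin{equation}\label{eq:tau}
\Psi(a_1^j,c^{L^2}|\zeta)=1+\tau_j(\zeta),\quad\text{and}\quad
\zeta\,\tau_j'(\zeta)\ \text{ is the variance of }T.
\end{equation}

\noindent\emph{Step 1: expensive words are negligible.} Our set contains the words
$$
a_1^{L-j}\,a_2^L\,a_1^{-L}\,a_2^{-L}\AND
a_1^{-j}\,b_1^{L/4}\,b_2^{L/4}\,b_1^{-L/4}\,b_2^{-L/4},
$$
with costs $4L-j$ and $3L+j$. Let $\kappa_j\le3.5L$ be the smaller of these two numbers. The
total weight of the set is at least $\varepsilon^{\kappa_j}$. Call a word \emph{cheap} if
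$\kappa\le\kappa_j+0.1L$. There are at most $8^k$ words of cost $k$. Hence the sum of $1+T^2$
times the weight, over the words that are not cheap, is at most
$$
\sum_{k>\kappa_j+0.1L}(64\,\varepsilon)^k\le
2\,\varepsilon^{\kappa_j}\,\bigl(64^{36}\,\varepsilon\bigr)^{0.1L}
=2\cdot64^{-0.1L}\,\varepsilon^{\kappa_j}.
$$
So these words contribute $o(1)$ to the total probability and to the mean of $T$, as
$L\to\infty$, uniformly in $j$ and $\zeta\in[\varepsilon,2\varepsilon]$.

\smallskip\noindent
\emph{Step 2: a cheap word is either slow or fast.} The word $a_1^j\,\omega$ traces closed
lattice paths of lengths $m+j$ and $n$ in the $u$-plane and the $v$-plane. In particular,
$m\ge j$. Its last coordinate is
$$
L^2=\oint u_1\,du_2+16\oint v_1\,dv_2\,.
$$
A closed lattice path with $l$ horizontal and $l'$ vertical steps has width at most $l/2$,
so that $|\oint u_1\,du_2|\le ll'/4\le(l+l')^2/16$. It follows that
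$$
(m+j)^2+16\,n^2\ge16\,L^2 .
$$
If $0.1L\le n\le0.9L$, then $\kappa+j\ge4\sqrt{L^2-n^2}+3n>4.2L$, by concavity in $n$. Such a
word is not cheap. For a cheap word, two possibilities remain.
\begin{itemize}
\item $n<0.1L$. Then $T\ge m\ge3.9L-j\ge2.9L$, and we call the word \emph{slow}.
\item $n>0.9L$. Then $T=\kappa-2n\le1.8L$, and we call the word \emph{fast}.
\end{itemize}
For $j=0$ and for $j=L$, cheap means $\kappa\le3.1L$. This excludes slow words when $j=0$. It
excludes fast words when $j=L$, since then $\kappa\ge L+2.7L$. Moreover, cheap words always have
$T\le3.6L$. By Step 1, for large $L$ and all $\zeta\in[\varepsilon,2\varepsilon]$,
$$
\tau_0<2L,\qquad\tau_L>2.7L\AND\tau_j\le4L\ \text{ for all }j .
$$

\noindent\emph{Step 3: the transition is abrupt.} Let $M_L(\zeta)$ be the number of indices
$j$ with $2L\le\tau_j(\zeta)\le2.7L$. For such an index, every cheap word has
$|T-\tau_j|\ge0.2L$. So the variance of $T$ is at least $L^2/50$ when $L$ is large. By
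\eqref{eq:tau},
$$
\int_\varepsilon^{2\varepsilon}M_L(\zeta)\,\frac{d\zeta}{\zeta}\le
\frac{50}{L^2}\sum_{j=0}^L\bigl(\tau_j(2\varepsilon)-\tau_j(\varepsilon)\bigr)\le400 .
$$
By Fatou's lemma, for almost every $\zeta$ there is $M$ such that $M_L(\zeta)\le M$ for
infinitely many $L$. For these $L$, the sequence $(\tau_j)$ passes from below $2L$ to above
$2.7L$ within at most $M+1$ steps. Hence there is $j=j(L)<L$ with
$\tau_{j+1}-\tau_j\ge0.7L/(M+1)$. The elements $y=a_1^{-j}c^{L^2}$ tend to infinity, and
$$
\frac{\Psi(a_1,y|\zeta)}{\Psi(e,y|\zeta)}=\frac{1+\tau_{j+1}}{1+\tau_j}
\ge1+\frac{0.7L}{(M+1)(4L+1)}\,.\qedhere
$$
\end{proof}

\medskip
\noindent\textbf{B. Passing to the free product}

\begin{proof}[\rm\textbf{Proof of Thm.~\ref{thm:counter}}]
Fix $\zeta_1^*\in[\varepsilon,2\varepsilon]$ and $(y_k)$ as in
Proposition~\ref{pro:routes}. Let $\Gamma_1=\Lambda$ and
$\Gamma_2=\langle t\rangle\cong\Z$. Put $\nu_2=\delta_t+\delta_{t^{-1}}$, and define $g_2$
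from $\nu_2$ as $g_1$ was defined from $\nu_1$. The functions
$$
\theta_i(\zeta)=\zeta\,g_i(e,e|\zeta)\AND
S_i(\zeta)=\sum_{y\in\Gamma_i\setminus\{e\}}
\Bigl(\frac{g_i(e,y|\zeta)}{g_i(e,e|\zeta)}\Bigr)^2
$$
are strictly increasing where they are finite, since the quotients are first passage
generating functions. We have $0<S_1(\zeta_1^*)<\infty$, and $S_2$ maps $(0,1/2)$ onto
$(0,\infty)$. Choose $\zeta_2^*$ with $S_1(\zeta_1^*)\,S_2(\zeta_2^*)=1$. We take the
probability measure
$$
\mu=\lambda_0\,\delta_e+\lambda_1\,\nu_1+\lambda_2\,\nu_2\,,\quad\text{with all }\lambda_i>0
\text{ and }\ \frac{\lambda_1}{\lambda_2}=\frac{\theta_1(\zeta_1^*)}{\theta_2(\zeta_2^*)}\,.
$$
It is finitely supported, symmetric, irreducible and aperiodic.

We recall the usual calculus on free products; compare with \cite[\S9.C]{Wbook}. A path which
leaves $\Gamma_i$ can only come back at the point where it left. So the first return kernel
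of $z\mu$ to $\Gamma_i$ is given by $U_i(z)\,\delta_e+z\lambda_i\nu_i$, where $U_i$ is a power
series with non-negative coefficients. We have $U_i(r)<1$, because $G(e,e)<\infty$. With
$\zeta_i(z)=z\lambda_i/(1-U_i(z))$, this yields
\begin{equation}\label{eq:subord}
\lambda_i\,z\,G(x,y|z)=\zeta_i(z)\,g_i\bigl(x,y|\zeta_i(z)\bigr)
\quad\text{for }x,y\in\Gamma_i\,,\ 0<z\le r .
\end{equation}
Furthermore, $F(e,y|z)$ is multiplicative over the syllables of the normal form of $y$. Summing
$F(e,y|z)^2$ over $y$, we see that
$$
\eta(z)<\infty\iff S_1\bigl(\zeta_1(z)\bigr)\,S_2\bigl(\zeta_2(z)\bigr)<1 .
$$
By \eqref{eq:subord}, $\theta_1(\zeta_1(z))/\lambda_1=\theta_2(\zeta_2(z))/\lambda_2$. By our
choice of $\lambda_1/\lambda_2$, the numbers $\zeta_1(z)-\zeta_1^*$ and
$\zeta_2(z)-\zeta_2^*$ therefore have the same sign. Hence
$$
\eta(z)<\infty\iff\zeta_1(z)<\zeta_1^*\,.
$$
The left hand statement holds for all $z<r$, so $\zeta_1(r)\le\zeta_1^*<1/8$. Thus the first
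return kernel to $\Lambda$ has total mass at most
$U_1(r)+8\,\zeta_1(r)\bigl(1-U_1(r)\bigr)<1$, and the walk is spectrally non-degenerate. By
Theorem~\ref{thm:known}(iv) it is divergent, which forces $\zeta_1(r)=\zeta_1^*$.

Differentiating \eqref{eq:subord}, we get
$\lambda_1G^{(2)}(x,y|z)=\zeta_1'(z)\,g_1^{(2)}\bigl(x,y|\zeta_1(z)\bigr)$ for
$x,y\in\Lambda$ and $z<r$. By \eqref{eq:formula}, the restriction of $h$ to
$\Lambda\times\Lambda$ is a constant multiple of $g_1^{(2)}(\cdot,\cdot|\zeta_1^*)$. So the
restriction of $\Phi$ is a constant multiple of $\Psi(\cdot,\cdot|\zeta_1^*)$. Passing to a
subsequence, we may assume that $y_k\to\xi\in\Mbd$. By \eqref{eq:Phi} and
Proposition~\ref{pro:routes},
\begin{equation}\label{eq:first}
\liminf_{k\to\infty}H(a_1,y_k)>K(a_1,\xi).
\end{equation}

We now construct a second sequence tending to $\xi$. For $x,y\in\Lambda$ and $n\ge1$, we have
$$
G(x,yt^n|z)=G(x,y|z)\,G(e,t^n|z)\big/G(e,e|z).
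$$
Multiply by $z$, take logarithmic derivatives, and use \eqref{eq:formula}. This gives
$$
\Phi(x,yt^n)=\Phi(x,y)+\Phi(e,t^n)-\Phi(e,e).
$$
By Proposition~\ref{pro:infty}, $\Phi(e,t^n)\to\infty$. Hence we can choose $n_k$ so large
that $y_k'=y_k\,t^{n_k}$ satisfies $\Phi(a_1,y_k')/\Phi(e,y_k')\to1$. For fixed $x\in\Gamma$
and large $k$, all paths from $x$ or $e$ to $y_k'$ pass through $y_k$, so that
$K(x,y_k')=K(x,y_k)$. Thus $y_k'\to\xi$, and $H(a_1,y_k')\to K(a_1,\xi)$. Together with
\eqref{eq:first}, this shows that $H(a_1,\cdot)$ has no limit at $\xi$.
\end{proof}

By Theorem~\ref{thm:main}(b), the point $\xi$ in this proof is not minimal.

\section{Final remarks}\label{sec:final}

Symmetry is used throughout. In Theorem~\ref{thm:ratio} it makes the limit kernels bounded,
and it controls the intersections which the two paths visit in opposite orders. We make no
claim about non-symmetric walks.

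For divergent walks on relatively hyperbolic groups with arbitrary parabolic subgroups,
Theorem~\ref{thm:ratio} and Propositions \ref{pro:local} and \ref{pro:parab} apply even when
neither of the local limit theorems of \cite{Dus} and \cite{DPT} does. They give the ratio
limit theorem, and $H(x,y)\to K(x,\xi)$ at every minimal point $\xi$ that does not lie over a
degenerate parabolic point. Over a degenerate point whose fibre has more than one element, we
obtain only the localisation of Proposition~\ref{pro:local}. The example of
\S\ref{sec:example} uses two independent planes in an essential way. We leave the following
open.

\begin{que}
(a) For a finitely supported, symmetric and divergent walk on a relatively hyperbolic group,
does $H(x,y)\to K(x,\xi)$ hold at every minimal point $\xi$\,?
\\[5pt]
(b) Do the two compactifications coincide for spectrally non-degenerate walks when the
parabolic subgroups are discrete Heisenberg groups of dimension $3$\,?
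\end{que}

\end{document}
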